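\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[An elementary proof of rigidity at prime levels]{An elementary proof of the rigidity of $\SU$ and $\SO$ quantum representations at prime levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Godfard's theorem that the $\SU$ and $\SO$ quantum representations of mapping class groups of closed surfaces are infinitesimally rigid at prime levels. The proof also lowers the genus bound from $7$ to $4$. It is a direct computation with group cocycles, based on the braid relation and on a projection obtained by cutting a surface along an arc.
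\end{abstract}

\maketitle

\section{Introduction}

Godfard \cite{G2} showed that the $\SU$ and $\SO$ quantum representations at prime levels have no nontrivial first-order deformations for closed surfaces of genus at least $7$. We prove this by elementary means. The new argument covers genera $4$, $5$ and $6$ as well.

\subsection{The main result}

Let $S_g$ be the closed oriented surface of genus $g$. A quantum representation $\rho_g$ is a projective action of the mapping class group $\Mod(S_g)$ on a finite-dimensional space $V(S_g)$. Its adjoint $\ad\rho_g$ is the linear action on $\End V(S_g)$ by conjugation.

\begin{theorem*}[\ref{main}]
Let $\ell$ be an odd prime, and let $\rho_g$ be the $\SU$ quantum representation of level $2\ell$ or the $\SO$ quantum representation of level $\ell$. If $g\geq4$, then $H^1(\Mod(S_g),\ad\rho_g)=0$.
\end{theorem*}

The proof in \cite{G2} turns a cohomology class into a compatible family of classes on twisted moduli stacks of curves. Harmonic forms lift this family to a deformation of a truncated modular functor, hence of a modular category, and Ocneanu rigidity shows that the deformation is trivial. A second Hodge-theoretic argument leads back to the original class.

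The proof below uses none of these tools and no result of \cite{G2}. Its inputs are the basic properties of the theories constructed in \cite{BHMV}, Humphries' generators, and the perfectness of mapping class groups in genus at least $3$.

\subsection{Outline of the proof}

For a subsurface $Z$, let $A_Z\subset\End V(S_g)$ be the algebra generated by the Dehn twists along curves in $Z$. Cutting a surface along an arc $\alpha$ gives a projection $E$ onto the algebra of the cut surface. The property we exploit is that $E$ sends the algebra of $Z$ into that of $Z\setminus\alpha$ whenever $Z$ meets $\alpha$ in a single arc. Let $u$ be a cocycle. There are three steps.

\begin{enumerate}
\item Slice $S_g$ along a sequence of separating multicurves. After adding a coboundary, $u$ sends the mapping classes of each slice $Z$ into $A_Z$.
\item Suppose that $b$ and $c$ meet once and that $u(T_c)=0$. The braid relation then reads $u(T_b)=(1-T_b)\,T_c\cdot u(T_b)$. Applying $E$ to this identity gives a coboundary that cancels $u(T_b)$ and does not disturb the twists already treated.
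\item Cutting the slices of (1) along an arc turns a four-holed sphere into a pair of pants, whose algebra is commutative. Together with (2), this trivializes $u$ on a subsurface of genus $2$. Then (2) deals with the remaining Humphries generators one at a time.
\end{enumerate}

\subsection{Earlier work and sources of the ideas}

The theorem would follow from property (T) for $\Mod(S_g)$, which is listed as open in \cite{N}. The $\SO$ case with $\ell=5$ was settled in \cite{G1}. To our knowledge, \cite{G2} contains the only previous proof for all prime levels. A homological stability theorem of Godfard for the $\SO$ coefficients, in all degrees, is described in the introduction of \cite{DGS}.

From \cite{G1,G2} we keep two ideas: localizing a deformation by means of commuting subgroups and irreducibility, and proving vanishing on a small subsurface before raising the genus. The use of $E$ in step (3) is modelled on the weighted partial trace in the proof of Ocneanu rigidity by Etingof, Nikshych and Ostrik \cite{ENO}. The formula $eae=E(a)e$ comes from Jones' basic construction \cite{J}, and Lemma \ref{cut}(b) is a commuting square property in the sense of Popa \cite{P}. Lemma \ref{generation} combines arguments of Roberts \cite{R} and of Koberda and Santharoubane \cite{KS}. Lemma \ref{twist} is a special case of a theorem of Andersen and Villemoes \cite{AV}. All the lemmas are proved below.

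\subsection{Organization of the paper}

Section \ref{functors} recalls the two modular functors and constructs $E$. The theorem is stated in Section \ref{statement} and proved in Section \ref{proof}.

\section{Modular functors}\label{functors}

Surfaces are compact, oriented and possibly disconnected. A surface is \emph{bordered} if it has no closed component, and all subsurfaces are assumed to be bordered. Curves are simple and closed, and $N(\gamma)$ is a closed regular neighbourhood of $\gamma$. We write $X\setminus K$ for the compact surface left after removing a subsurface $K$, or after cutting along a multicurve or an arc $K$.

\subsection{The $\SU$ and $\SO$ modular functors}

Fix an odd prime $\ell$. In the $\SU$ case the set of colors is $\Lambda=\{0,1,\dots,\ell-2\}$ and $\zeta$ is a primitive $4\ell$-th root of unity. In the $\SO$ case $\Lambda=\{0,2,\dots,\ell-3\}$ and $\zeta$ is a primitive $2\ell$-th root of unity.

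To a surface $X$ with a coloring $\lambda$ of its boundary circles, the theory of \cite{BHMV} assigns a finite-dimensional complex vector space $V(X,\lambda)$ with a projective action of the mapping class group. We use the following standard properties; see in particular Proposition 1.9, Theorem 1.14 and Section 4 of \cite{BHMV}.

\begin{description}
\item[(T1) Gluing] If $X'$ is obtained by cutting $X$ along a multicurve, then
\[V(X,\lambda)=\bigoplus_\mu V(X',\lambda,\mu,\mu),\]
where $\mu$ runs over the colorings of the multicurve. Disjoint unions give tensor products, and a boundary circle of color $0$ may be capped with a disc. These identifications are compatible with one another and, up to scalars, with diffeomorphisms.

The space of a disc, an annulus or a pair of pants has dimension at most $1$. It is nonzero exactly when, respectively, the color is $0$, the two colors agree, or the three colors are \emph{admissible}: they satisfy the triangle inequalities and their sum is even and at most $2\ell-4$.

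\item[(T2) Twists] For a curve $\gamma$, let $e_\gamma^\mu$ be the projection onto the summand in which $\gamma$ has color $\mu$. The Dehn twist $T_\gamma$ acts, up to a scalar, by
\[t_\gamma=\sum_{\mu\in\Lambda}(-\zeta)^{\mu(\mu+2)}e^\mu_\gamma .\]
The curve operator $z_\gamma$, given by the knot $\gamma$ in the thickened surface, is also a linear combination of the $e_\gamma^\mu$.

\item[(T3) Handlebodies] Let $X$ be bordered, and let $DX=\partial(X\times[0,1])$ be its double, which contains $X$. The Kauffman bracket skein module of $X\times[0,1]$, which is spanned by multicurves, surjects onto $V(DX)$. Thus, if $w\in V(DX)$ is the vector of the empty link, the vectors $z_{\gamma_1}\cdots z_{\gamma_k}w$ with $\gamma_i\subset X$ span $V(DX)$. If a curve $\beta\subset DX$ bounds a disc in $X\times[0,1]$, then $e^0_\beta w=w$.

\item[(T4) Unitarity] For a suitable $\zeta$, the space of every closed surface carries a positive definite Hermitian form for which mapping classes act unitarily and the $e_\gamma^\mu$ are orthogonal projections.
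\end{description}

The different choices of $\zeta$ give representations that are conjugate under field automorphisms of $\C$, and such a conjugation preserves the vanishing of $H^1$. We therefore take $\zeta$ as in (T4).

\begin{lemma}\label{parity}
If $V(X,\lambda)\neq0$, then the sum of the colors in $\lambda$ is even. The converse holds if $X$ is connected and has positive genus.
\end{lemma}

\begin{proof}
The first claim follows by cutting $X$ into discs, annuli and pairs of pants. For the converse, cut $X$ into a planar surface and one-holed tori, and give the color $0$ to the boundaries of all the tori but one. The triple $(i,j,|i-j|)$ is admissible for all colors $i,j$. By induction on the number of holes, there is therefore a color $\nu$ for the last boundary that makes the space of the planar surface nonzero. This $\nu$ is even, so $\nu\leq\ell-3$. If $i$ is the even one of $\nu/2$ and $\nu/2+1$, then $(i,i,\nu)$ is admissible. Hence the space of the last torus is nonzero too.
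\end{proof}

\subsection{The algebra of a subsurface}

Put
\[\cA(X)=\bigoplus_\lambda\End V(X,\lambda).\]
For a subsurface $Z\subset X$, pushed into the interior if necessary, (T1) gives
\begin{equation}\label{split}
V(X,\lambda)=\bigoplus_\mu V(Z,\mu)\otimes V(X\setminus Z,\mu,\lambda).
\end{equation}
Acting on the first factors defines a unital homomorphism $\cA(Z)\to\cA(X)$ that sends $t_\gamma$ to $t_\gamma$. We call its image $A^X_Z$.

\begin{lemma}\label{generation}
Let $X$ be bordered. The algebra $\cA(X)$ is generated by the $t_\gamma$ with $\gamma\subset X$, and the map $a\mapsto aw$ is a bijection from $\cA(X)$ to $V(DX)$.
\end{lemma}

\begin{proof}
We first check that the coefficients of $t_\gamma$ in (T2) are distinct. The order of $-\zeta$ is $4\ell$ in the $\SU$ case and $\ell$ in the $\SO$ case. If two colors $\mu\neq\nu$ have the same coefficient, this order divides $(\mu-\nu)(\mu+\nu+2)$. As $\ell$ is prime, we get $\mu+\nu+2=\ell$, so both factors are odd. This is impossible in either case.

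It follows that $z_\gamma$ is a polynomial in $t_\gamma$. By (T3), the subalgebra $B\subset\cA(X)$ generated by the $t_\gamma$ satisfies $Bw=V(DX)$. By (T1),
\[\dim V(DX)=\sum_\lambda\bigl(\dim V(X,\lambda)\bigr)^2=\dim\cA(X).\]
Both claims follow.
\end{proof}

So $A_Z^X$ is generated by the twists along curves in $Z$. In particular it depends only on the isotopy class of $Z$, and it increases with $Z$.

Now let $S$ be closed and connected. Write $M=\End V(S)$ and $A_Z=A^S_Z\subset M$. The group $\Mod(S)$ acts unitarily on $M$ by conjugation. We denote this action by $f\cdot m$, and we have $f\cdot A_Z=A_{f(Z)}$. Let $\Mod(Z)\subset\Mod(S)$ be the image of the mapping class group of $Z$. It is generated by the Dehn twists along curves in $Z$.

\begin{corollary}\label{commutant}
The subspace of $M$ fixed by $\Mod(S\setminus Z)$ is $A_Z$.
\end{corollary}

\begin{proof}
By Lemma \ref{generation}, this subspace is the commutant of $A_{S\setminus Z}$. In the decomposition \eqref{split} we have $A_{S\setminus Z}=\bigoplus_\mu 1\otimes\End V(S\setminus Z,\mu)$, whose commutant is $\bigoplus_\mu\End V(Z,\mu)\otimes1=A_Z$.
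\end{proof}

\subsection{Cutting along an arc}

\begin{lemma}\label{cut}
Let $X$ be bordered and let $\alpha\subset X$ be a properly embedded arc. There is a linear map $E\colon\cA(X)\to\cA(X)$ with the following properties.
\begin{enumerate}
\item[(a)] $E(1)=1$, and $E(xay)=xE(a)y$ for all $a\in\cA(X)$ and $x,y\in A^X_{X\setminus\alpha}$.
\item[(b)] If a subsurface $Z\subset X$ meets $\alpha$ transversely in a single arc, then $E(A^X_Z)\subset A^X_{Z\setminus\alpha}$.
\item[(c)] Let $d$ be a boundary circle containing exactly one end of $\alpha$, and let $p\neq0$ be a sum of some of the projections $e_d^\mu$. Then $E(p)$ is a nonzero scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{generation}, we may regard $\cA(X)$ as a subalgebra of $\End V(DX)$. Let $\beta\subset DX$ be the boundary of the disc $\alpha\times[0,1]$, and put $e=e^0_\beta$. Then $ew=w$, and $e$ commutes with $A^X_{X\setminus\alpha}$. Using Lemma \ref{generation} again, define $E(a)$ by
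\[E(a)w=eaw .\]

(b) Let $Z^+=Z\cup N(\beta)\subset DX$. Let $Z'$ be obtained by cutting $Z^+$ along $\beta$ and capping the two new boundary circles. By (T1), $eV(Z^+,\lambda)=V(Z',\lambda)$ for every $\lambda$, so $e\cA(Z^+)e=\cA(Z')$.

Since $\beta$ meets $Z$ in a single arc, $Z'$ is the union of $Z\setminus\alpha$ and two discs, each attached along one boundary arc. Every curve in $Z'$ can thus be isotoped into $Z\setminus\alpha$. By Lemma \ref{generation}, the algebra $e\cA(Z^+)e$ is then generated by the $t_\gamma e$ with $\gamma\subset Z\setminus\alpha$. So for $a\in A^X_Z$ there is $a'\in A^X_{Z\setminus\alpha}$ with $eae=a'e$. Evaluating on $w$ gives $a'=E(a)$.

(a) Clearly $E(1)=1$. The previous argument with $Z=X$ shows that $eae=E(a)e$ for all $a$. Hence $e\,xay\,w=x\,eae\,yw=xE(a)y\,w$.

(c) Apply (b) to a collar of $d$. Cutting the collar along $\alpha$ leaves a disc, so $E(p)$ is a scalar $\kappa$. Moreover $\kappa\|w\|^2=\langle epw,w\rangle=\|pw\|^2$, and $pw\neq0$ by Lemma \ref{generation}.
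\end{proof}

\section{Main result}\label{statement}

\begin{theorem}\label{main}
Let $\ell$ be an odd prime, and let $V$ be the $\SU$ modular functor of level $2\ell$ or the $\SO$ modular functor of level $\ell$. For a closed connected surface $S$ of genus $g\geq4$,
\[H^1(\Mod(S),\End V(S))=0 .\]
\end{theorem}

\begin{remark}
Primality is used only in Lemma \ref{generation}, to separate the eigenvalues of a twist. The bound $g\geq4$ comes from Proposition \ref{genustwo}, which needs a surface of genus $2$ with a handle on each side. The argument does not reach genus $3$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

We keep the notation $M=\End V(S)$. A cocycle is a map $u$ with values in $M$ such that $u(fh)=u(f)+f\cdot u(h)$. The coboundary of $m\in M$ is $\delta m(f)=f\cdot m-m$. A \emph{chain} is a sequence of curves in which consecutive curves meet transversely once and all other pairs are disjoint. We need two classical facts.

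\begin{description}
\item[(M1)] The mapping class group of a connected surface of genus at least $3$, with or without boundary, is perfect \cite[\S5.1]{FM}.
\item[(M2)] (Humphries' generators \cite[\S4.4]{FM}.) The mapping class group of a genus $2$ surface with one boundary circle is generated by the twists along a chain of five curves. Let $c_1,\dots,c_{2g}$ be a chain in $S$, and let $Y_n$ be a regular neighbourhood of $c_1\cup\dots\cup c_n$. For $2\leq h\leq g$, the surface $Y_{2h}$ has genus $h$ and one boundary circle, and $\Mod(Y_{2h})$ is generated by $\Mod(Y_4)$ and $T_{c_5},\dots,T_{c_{2h}}$. Finally, $\Mod(Y_{2g})=\Mod(S)$.
\end{description}

\subsection{Choosing local cocycles}

Given a cocycle $u$ on $\Mod(S)$, extend the action to $M\oplus\C\xi$ by $f\xi=\xi+u(f)$. The cocycles cohomologous to $u$ are the maps $f\mapsto(f-1)x$ with $x\in\xi+M$.

Let $H\subset\Mod(S)$ be a subgroup. Since $M$ is finite-dimensional and unitary, the double commutant theorem gives an element $r_H$ of the group algebra $\C[H]$ that acts on $M$ as the orthogonal projection onto the invariants $M^H$. As $M^H$ contains the identity operator, the coefficients of $r_H$ sum to $1$. Hence $r_H$ preserves $\xi+M$.

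\begin{lemma}\label{twist}
If $\gamma$ is a nonseparating curve, then $u(T_\gamma)\in(T_\gamma-1)M$.
\end{lemma}

\begin{proof}
Let $H=\Mod(S\setminus\gamma)$. The map $h\mapsto r_Hu(h)$ is a homomorphism $H\to M^H$, so it vanishes by (M1). The twist $T_\gamma$ is a central element of $H$, so $(T_\gamma-1)r_H\xi=r_Hu(T_\gamma)=0$. Writing $r_H\xi=\xi-m$, we get $u(T_\gamma)=(T_\gamma-1)m$.
\end{proof}

\begin{lemma}\label{local}
Let $S_0^-\subset\dots\subset S_n^-$ be subsurfaces of $S$ with pairwise disjoint boundaries, and put $S_j^+=S\setminus S_j^-$. Every class in $H^1(\Mod(S),M)$ has a representative $u$ such that $u(\Mod(Z))\subset A_Z$ whenever $Z=S_j^-$, or $Z=S_i^+\cap S_j^-$ with $i<j$.
\end{lemma}

\begin{proof}
Start with any representative and form $\xi$ as above. Put $r_j=r_{\Mod(S_j^+)}$ and $x=r_n\cdots r_1r_0\,\xi$, and let $u(f)=(f-1)x$. An element $f\in\Mod(S_j^-)$ commutes with $r_j,\dots,r_n$, so $u(f)\in r_n\cdots r_jM$. The space $r_jM$ is fixed by $\Mod(S_j^+)$, hence by $r_{j+1},\dots,r_n$. Therefore
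\[(h-1)(f-1)x=0\qquad\text{for all } f\in\Mod(S_j^-),\ h\in\Mod(S_j^+).\]
As $f$ and $h$ commute, this says both that $h$ fixes $u(f)$ and that $f$ fixes $u(h)$.

In particular, if $f\in\Mod(S_i^+\cap S_j^-)$, then $u(f)$ is fixed by $\Mod(S_j^+)$ and by $\Mod(S_i^-)$. So for each $Z$ in the statement, $\Mod(S\setminus Z)$ fixes $u(\Mod(Z))$. Corollary \ref{commutant} finishes the proof.
\end{proof}

\subsection{Correcting a cocycle with the braid relation}

\begin{lemma}\label{braid}
Let $W\subset S$ be a subsurface, let $c$ be a curve meeting $W$ in a single arc, and let $b\subset W$ be a curve meeting $c$ once. Assume that the complement of $W\cup N(c)$ is connected and has positive genus. Let $v$ be a cocycle on a subgroup containing $T_b$ and $T_c$, with
\[v(T_c)=0\qquad\text{and}\qquad v(T_b)\in A_W .\]
Then there is $y\in A_{W\setminus c}$ such that $v+\delta y$ vanishes on $T_b$.
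\end{lemma}

\begin{proof}
The surface $X=W\cup N(c)$ is $W$ with one band attached. Let $\alpha$ be an arc across this band, so that $X\setminus\alpha$ is isotopic to $W$. By Lemma \ref{parity}, $V(S\setminus X,\lambda)\neq0$ whenever $V(X,\lambda)\neq0$. Thus $\cA(X)\to A_X$ is an isomorphism, and we may view the map $E$ of Lemma \ref{cut} as defined on $A_X$. It is the identity on $A_W$, and it commutes with the action of $T_b$ because $t_b\in A_W$.

Evaluating $v$ on the relation $T_bT_cT_b=T_cT_bT_c$ gives
\begin{equation}\label{braideq}
v(T_b)=m-T_b\cdot m,\qquad\text{where } m=T_c\cdot v(T_b)\in A_{T_c(W)} .
\end{equation}
The twist $T_c$ fixes $W\setminus c$ and drags the rectangle $W\cap N(c)$ once around the annulus $N(c)$. So $T_c(W)$ meets $\alpha$ in a single arc, which cuts this rectangle in two, and $T_c(W)\setminus\alpha$ is isotopic to $W\setminus c$. By Lemma \ref{cut}(b), the element $y=E(m)$ lies in $A_{W\setminus c}$. Applying $E$ to \eqref{braideq} gives $v(T_b)=y-T_b\cdot y$.
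\end{proof}

\subsection{Vanishing on a subsurface of genus $2$}

\begin{proposition}\label{genustwo}
Let $Y\subset S$ be a connected subsurface of genus $2$ with one boundary circle. The restriction map $H^1(\Mod(S),M)\to H^1(\Mod(Y),M)$ is zero.
\end{proposition}

\begin{proof}
\emph{The configuration.} Decompose $S$ as a row of six pieces, glued along the indicated curves:
\[
O\ \stackrel{d_0}{\longleftrightarrow}\ P_1\ \stackrel{a_1,\,a_1'}{\longleftrightarrow}\ P_2\ \stackrel{d_1}{\longleftrightarrow}\ P_3\ \stackrel{a_2,\,a_2'}{\longleftrightarrow}\ P_4\ \stackrel{d_2}{\longleftrightarrow}\ O' .
\]
The $P_i$ are pairs of pants, $O$ has genus $1$, and $O'$ has genus $g-3\geq1$. Put $X=P_1\cup\dots\cup P_4$, and $Z_j=P_j\cup P_{j+1}$ for $j=1,2,3$.

Choose an arc $\alpha\subset X$ from $d_0$ to $d_2$ that crosses each of $a_1',d_1,a_2'$ once and misses $a_1$ and $a_2$. It meets each $Z_j$ in a single arc. The surface $X\setminus\alpha$ has genus $2$ and one boundary circle. All such subsurfaces of $S$ are related by diffeomorphisms, so we may arrange that $Y=X\setminus\alpha$. Inside $Y$ we find the following.
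\begin{itemize}
\item The surfaces $L_1=Z_1\setminus\alpha$ and $L_2=Z_3\setminus\alpha$ are one-holed tori, with $a_k\subset L_k$.
\item The surface $Q=Z_2\setminus\alpha$ is a pair of pants. Its boundary circles are $a_1$, $a_2$, and a curve parallel to the band sum $c\subset Q$ of $a_1'$ and $a_2'$ along $\alpha$.
\end{itemize}
The curve $c$ meets $L_k$ in a single arc, and $L_k\setminus c$ is an annulus with core $a_k$. Choose a curve $b_k\subset L_k$ that meets each of $a_k$ and $c$ once. Then $a_1,b_1,c,b_2,a_2$ is a chain, and by (M2) the twists along these five curves generate $\Mod(Y)$.

\emph{An equivariant projection.} We claim that there is a $\Mod(Y)$-equivariant linear map $\Phi\colon M\to M$ such that
\begin{equation}\label{Phi}
\Phi|_{A_Y}=\mathrm{id}\qquad\text{and}\qquad\Phi(A_{Z_j})\subset A_{Z_j\setminus\alpha}\quad(j=1,2,3).
\end{equation}
Let $p\in\cA(X)$ be the central idempotent $\sum_{\mu\text{ even}}e^\mu_{d_0}$; in the $\SO$ case $p=1$. Apply Lemma \ref{parity} to $O$, $O'$ and the $P_i$. It shows, first, that the surjection $\pi\colon\cA(X)\to A_X$ has kernel $(1-p)\cA(X)$. It shows, second, that on each of the five multicurves of the decomposition, $p$ is the projection onto even total color. Hence $p\in A^X_{Z_j}$ for every $j$.

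Let $\sigma\colon A_X\to p\cA(X)$ be the inverse of $\pi$ on $p\cA(X)$, so that $\sigma(\pi(a))=pa$. Then $\sigma(A_{Z_j})\subset A^X_{Z_j}$. Let $\Pi\colon M\to A_X$ be the orthogonal projection, and let $E$ be the map of Lemma \ref{cut} for $(X,\alpha)$. By part (c) of that lemma, $\kappa=E(p)$ is a nonzero scalar. Set
\[\Phi=\kappa^{-1}\,\pi\circ E\circ\sigma\circ\Pi .\]
Each of the four maps commutes with conjugation by $t_\gamma$ for $\gamma\subset Y$, so $\Phi$ is equivariant. For $a\in A^X_Y$, Lemma \ref{cut}(a) gives $E(pa)=\kappa a$, which is the first half of \eqref{Phi}. The second half follows from Lemma \ref{cut}(b).

\emph{Trivializing the class.} Fix a class in $H^1(\Mod(S),M)$. Lemma \ref{local}, applied to the single subsurface $Y$, gives a representative that maps $\Mod(Y)$ into $A_Y$. So $\Phi$ fixes the restriction of the class to $\Mod(Y)$.

Lemma \ref{local}, applied to the subsurfaces $O\cup P_1\cup\dots\cup P_j$ for $0\leq j\leq4$, gives another representative $u$ with $u(\Mod(Z_j))\subset A_{Z_j}$ for $j=1,2,3$. The restricted class is then represented by $v=\Phi\circ u|_{\Mod(Y)}$. By \eqref{Phi},
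\[v(T_{b_k})\in A_{L_k}\qquad\text{and}\qquad v(T_\gamma)\in A_Q\quad\text{for }\gamma\in\{a_1,a_2,c\}.\]

Let $\gamma\in\{a_1,a_2,c\}$. The algebra $A_Q$ contains $t_\gamma$, and it is commutative because the spaces of a pair of pants have dimension at most $1$. So $T_\gamma$ fixes $v(T_\gamma)$. On the other hand, $v(T_\gamma)\in(T_\gamma-1)M$ by Lemma \ref{twist} and the equivariance of $\Phi$. Since $T_\gamma$ acts unitarily, $v(T_\gamma)=0$.

It remains to treat $b_1$ and $b_2$. The surface $L_k\cup N(c)$ is a two-holed torus. Its complement in $S$ is connected, because the curve $b_{3-k}$ joins its two boundary circles from the outside, and has genus $g-2>0$. Lemma \ref{braid} with $W=L_k$ gives $y_k\in A_{L_k\setminus c}$ such that $v+\delta y_k$ vanishes on $T_{b_k}$. This $y_k$ is a polynomial in $t_{a_k}$, so it is fixed by the twists along $a_1$, $a_2$, $c$ and $b_{3-k}$. Hence $v+\delta(y_1+y_2)$ vanishes on all five generators of $\Mod(Y)$.
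\end{proof}

\subsection{Extension along a chain and conclusion of the proof}

Take $c_1,\dots,c_{2g}$ and $Y_n$ as in (M2). For $4\leq n\leq2g$, let $H_n$ be the group generated by $\Mod(Y_4)$ and $T_{c_5},\dots,T_{c_n}$. By (M2), $H_n=\Mod(Y_n)$ when $n$ is even. So for all these $n$,
\[\Mod(Y_{n-1})\subset H_n\subset\Mod(Y_n).\]

Fix a class in $H^1(\Mod(S),M)$. We show by induction on $n$ that it has a representative vanishing on $H_n$. The case $n=4$ is Proposition \ref{genustwo}.

Suppose that $u$ vanishes on $H_n$, with $4\leq n<2g$. Put
\[b=c_{n+1},\qquad c=c_n,\qquad W=S\setminus Y_{n-1}.\]
Then $u(T_c)=0$. Every $h\in\Mod(Y_{n-1})$ commutes with $T_b$ and satisfies $u(h)=0$, so
\[h\cdot u(T_b)=u(hT_b)=u(T_bh)=u(T_b).\]
By Corollary \ref{commutant}, $u(T_b)\in A_W$.

The curve $c$ meets $W$ in a single arc. The complement of $W\cup N(c)$ is $Y_{n-1}\setminus c_n$, which is isotopic to $Y_{n-2}$. It is connected, and it has positive genus since $n-2\geq2$. Lemma \ref{braid} now gives an element $y$ of $A_{W\setminus c}=A_{S\setminus Y_n}$ such that $u+\delta y$ vanishes on $T_b$. As $H_n\subset\Mod(Y_n)$ fixes $y$, this cocycle still vanishes on $H_n$. It therefore vanishes on $H_{n+1}$.

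Since $H_{2g}=\Mod(S)$, the class is zero. This proves Theorem \ref{main}.\qed

\end{document}
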